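# Real syntomic cohomology at all heights and the Lichtenbaum–Quillen property of Real topological cyclic homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angelini-Knoll, Kong and Quigley computed the mod $(\bar v_0,\dots,\bar v_n)$ Real syntomic cohomology of $\mathrm{BP}_{\mathbb R}\langle n\rangle$ for $n\le 2$. We extend this to all $n$ by proving an integral comparison with ordinary syntomic cohomology. We then pass from the associated graded to $\mathrm{TCR}(\mathrm{BP}_{\mathbb R}\langle n\rangle)$ itself. We compute the order of every homotopy group of its geometric fixed points, solve its homotopy limit problem with a sharp range, and prove an unconditional equivariant Lichtenbaum–Quillen theorem.

## 1. Introduction

All spectra are $2$-local, and $\mathrm{TC}$ and $\mathrm{TCR}$ are $2$-completed. For a $C_2$-spectrum $X$, write $X^e$ for the underlying spectrum and $\Phi X$ for the geometric fixed points. Let $\rho=1+\sigma$ be the regular representation and $M_2=\pi_\star^{C_2}H\underline{\mathbb F}_2$.

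Fix $n\geq 0$. A *form of* $\mathrm{BP}_{\mathbb R}\langle n\rangle$ will mean a strongly even $C_2$-spectrum $R$ that is either

- (a) an $\mathbb E_\sigma$-$\mathrm{MU}_{\mathbb R}$-algebra, or
- (b) a Real oriented $C_2$-$\mathbb E_\infty$-ring, with $n\le 2$,

and for which $\mathbb Z_{(2)}[v_1,\dots,v_n]\to\pi_*R^e$ is an isomorphism. Type (b) includes $H\underline{\mathbb Z}_{(2)}$, $\mathrm{ku}_{\mathbb R}$ and $\mathrm{tmf}_1(3)$. Quinn and Zhu proved that forms of type (a) exist for all $n$ [QZ, Theorem A, Corollary B].

Let $V_n$ be the bigraded $\mathbb F_2$-vector space with basis
$$\lambda_S,\qquad \partial\lambda_S,\qquad \Xi_i\lambda_S\quad(1\le i\le n+1,\ i\notin S),$$
where $S\subseteq\{1,\dots,n+1\}$ and $\lambda_S=\prod_{i\in S}\lambda_i$. The bidegree $(s,w)$, consisting of cohomological degree and weight, is additive, with
$$|\partial|=(1,0),\qquad |\lambda_i|=(1,2^i),\qquad |\Xi_i|=(1,2^{i-1}).$$

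### Previous results

- Angelini-Knoll, Kong and Quigley introduced the motivic filtration on $\mathrm{TCR}$ of ring spectra. For forms of type (b), they showed that the mod $(\bar v_0,\dots,\bar v_n)$ Real syntomic cohomology is $M_2[\bar v_{n+1}]\otimes V_n$ [AKKQ, Theorem D]. For $n=1,2$ they deduced a finiteness statement for $\mathrm{TCR}$ itself, conditional on the existence of certain finite $C_2$-spectra. They expected both statements to hold for all $n$ [AKKQ, §9.6].
- Nonequivariantly, Angelini-Knoll [AK] computed the syntomic cohomology of all $\mathbb E_1$-$\mathrm{MU}$-algebra forms of $\mathrm{BP}\langle n\rangle$ and deduced Lichtenbaum–Quillen and redshift, extending [HW, HRW].
- Descriptions of Real motivic graded pieces in terms of ordinary ones were known for discrete commutative rings [Pa] and for the strongly even filtration of the sphere [BHS].
- Dotto, Moi and Patchkoria computed $\Phi\mathrm{TCR}(\mathbb Z)$ [DMP]. At heights $1$ and $2$ there are computations of the continuous homology of $\mathrm{TCR}^-$ [CGKMQ]. Levin [Le] proved a $T(n+1)$-local version of the homotopy limit problem in hermitian K-theory.

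### New results

Write $\mathbb Z_2(w)(R^e)=\Sigma^{-2w}\mathrm{gr}^w_{\rm mot}\mathrm{TC}(R^e)$ for the syntomic complex. For $\mathbb E_1$-$\mathrm{MU}$-algebras this is the $\mathrm{MU}$-based version used in [AK]. The Real motivic filtration is recalled in §4.

**Theorem A.** *Let $R$ be a form of $\mathrm{BP}_{\mathbb R}\langle n\rangle$, or any strongly even $\mathbb E_\sigma$-$\mathrm{MU}_{\mathbb R}$-algebra for which $\pi_*R^e$ is the quotient of $\pi_*\mathrm{MU}$ by a homogeneous regular sequence. Then the motivic filtration on $\mathrm{TCR}(R)$ is complete and exhaustive, and*
$$\mathrm{gr}^w_{\rm mot}\mathrm{TCR}(R)\simeq \Sigma^{w\rho}H\underline{\mathbb Z}\otimes_{\mathbb Z}\mathbb Z_2(w)(R^e).$$

In the next three theorems, $n\ge0$ is arbitrary and $R$ is any form of $\mathrm{BP}_{\mathbb R}\langle n\rangle$.

**Theorem B.** *There is an isomorphism of $M_2[\bar v_{n+1}]$-modules*
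$$\pi_\star^{C_2}\big(\mathrm{gr}^*_{\rm mot}\mathrm{TCR}(R)/(\bar v_0,\dots,\bar v_n)\big)\cong M_2[\bar v_{n+1}]\otimes V_n,$$
*where a class of bidegree $(s,w)$ lies in $\pi^{C_2}_{w\rho-s}\mathrm{gr}^w$.*

**Theorem C.** *Give a class of bidegree $(s,w)$ in $V_n$ the degree $w-s$, and let $|z|=2^{n+2}$.*

1. *The groups $\pi_*\Phi\mathrm{TCR}(R)$ and $\pi_*\mathrm{TC}(R^e)^{tC_2}$ have degreewise finite filtrations with associated graded $V_n[z]$ and $V_n[z^{\pm1}]$, respectively. They are killed by $8$, and*
$$\sum_d \log_2\big|\pi_d\Phi\mathrm{TCR}(R)\big|\,q^d=\frac{\prod_{i=1}^{n+1}(1+q^{2^i-1})}{1-q^{2^{n+2}}}\left(1+q^{-1}+\sum_{i=1}^{n+1}\frac{q^{2^{i-1}-1}}{1+q^{2^i-1}}\right).$$
2. *The canonical maps give equivalences*
$$\Phi\mathrm{TCR}(R)\simeq\tau_{\ge-1}\big(\mathrm{TC}(R^e)^{tC_2}\big),\qquad \mathrm{TCR}(R)^{C_2}\simeq\tau_{\ge-1}\big(\mathrm{TC}(R^e)^{hC_2}\big).$$
*More precisely, $\mathrm{TCR}(R)^{C_2}\to\mathrm{TC}(R^e)^{hC_2}$ is an isomorphism on $\pi_d$ for all $d\ge -n-2$, and on $\pi_{-n-3}$ it is the map $0\to\mathbb Z/2$.*

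Here is one period of the orders of $\pi_d\Phi\mathrm{TCR}(R)$, starting at $d=-1$. The first row agrees with [DMP].

| $R$ | period | orders |
|---|---|---|
| $H\underline{\mathbb Z}_{(2)}$ | 4 | 2, 8, 2, 1 |
| $\mathrm{ku}_{\mathbb R}$ | 8 | 2, 8, 4, 4, 8, 2, 1, 1 |
| $\mathrm{tmf}_1(3)$ | 16 | 2, 8, 4, 4, 16, 4, 1, 4, 16, 4, 4, 8, 2, 1, 1, 1 |

Let $\mathrm{Thick}(\underline{\mathbb F}_2)$ be the thick subcategory generated by the $RO(C_2)$-graded suspensions of $H\underline{\mathbb F}_2$.

**Theorem D.** *For a finite $C_2$-spectrum $F$, the spectrum $F\otimes\mathrm{TCR}(R)$ lies in $\mathrm{Thick}(\underline{\mathbb F}_2)$ if and only if $K(n+1)_*F^e=0$.*

To our knowledge, Theorem B is new for $n\geq3$, and Theorems C and D are new for every $n\ge1$.

There are two main obstacles. First, an $\mathbb E_\sigma$-algebra has no equivariant multiplication, so the multiplicative arguments of [AKKQ] are unavailable. We instead prove strong evenness by analysing a relative norm (§3), after which Theorem B reduces to [AK]. Second, on geometric fixed points the motivic spectral sequence has infinitely many differentials. We run these before descending, using iterated décalage (§5). The resulting spectral sequence collapses by Legendre's formula (§6).

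We do not resolve the additive extensions in Theorem C. Harpaz, Nikolaus and Shah have announced that $\Phi\mathrm{TCR}$ is normal L-theory (see the introduction of [QS]). We do not use this, and we make no claims about Real algebraic K-theory.

## 2. Preliminaries

Connectivity and truncation of $C_2$-spectra refer to homotopy Mackey functors. Connectivity can be tested on $X^e$ and $\Phi X$. Filtrations are decreasing. The spectral sequence of a filtered spectrum $G$ is indexed by
$$E_1^{w,e}=\pi_e\mathrm{gr}^wG,\qquad d_r\colon E_r^{w,e}\to E_r^{w+r,e-1}.$$
Put $v_0=2$ and $I_l=(v_0,\dots,v_{l-1})$.

### 2.1 Slices

A $C_2$-spectrum $Y$ is *strongly even* if $\pi^{C_2}_{w\rho-i}Y=0$ for all $w$ and $i=1,2,3$. Then $Y^e$ is even, and restriction identifies $\pi^{C_2}_{w\rho}Y$ with
$$Y_w:=\pi_{2w}Y^e$$
[Gr, Lemma 1.2]. We write $\bar y$ for the lift of $y\in Y_w$. Strongly even spectra are closed under $\Sigma^{\pm\rho}$, extensions and filtered colimits. By the Milnor sequence, they are also closed under limits of towers with strongly even fibres.

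We use the following standard properties of the regular slice covers $P_{2w}$; see [AKKQ, §§2.1–2.2] and [Ya, §3].

- $(P_{2w}Y)^e=\tau_{\ge2w}Y^e$. For $w\ge0$, $P_{2w}Y$ is $w$-connective. For $w\le0$, $Y/P_{2w}Y$ is $(w-1)$-truncated.
- For strongly even $Y$ there is a natural equivalence $P_{2w}Y/P_{2w+2}Y\simeq\Sigma^{w\rho}H\underline{Y_w}$.
- Filtered and graded $C_2$-spectra have Day convolution tensor products and norms, which are preserved by $\mathrm{gr}$ and $\mathrm{colim}$. Filtered objects whose $w$-th term is slice $\geq 2w$ for every $w$ are closed under tensor products, norms and colimits. The functor $P_{2\bullet}$ is lax $C_2$-symmetric monoidal.

For $C\in D(\mathbb Z)$ put $\underline C=H\underline{\mathbb Z}\otimes_{\mathbb Z}C$. The natural maps $C\to\underline C^{C_2}\to\underline C^e$ are equivalences, since all three functors preserve colimits and the claim holds for $C=\mathbb Z$. Hence $C\mapsto\underline C$ also preserves limits. It sends an abelian group to the Eilenberg–MacLane spectrum of the constant Mackey functor.

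**Lemma 2.1.** *Let $Y$ be a small diagram of strongly even $C_2$-spectra. Then $\lim P_{2\bullet}Y$ is a complete and exhaustive filtration of $\lim Y$. Its $w$-th graded piece is $\Sigma^{w\rho}\underline{C_w}$, where $C_w=R\lim Y_w$.*

*Proof.* Completeness is preserved by limits. For $w\le0$, the cofibre of $\lim P_{2w}Y\to\lim Y$ is $(w-1)$-truncated, which gives exhaustiveness. The graded piece is $\lim\Sigma^{w\rho}H\underline{Y_w}$, and $C\mapsto\underline C$ preserves limits. ∎

### 2.2 Real trace methods

We use the same foundations as [AKKQ, §§3.1, 4.4, 9.6]; see [DMPR, DMP, QS]. The functor $\mathrm{THR}$ from $\mathbb E_\sigma$-algebras to Real $2$-cyclotomic spectra is symmetric monoidal, the dihedral bar construction and its diagonal maps being monoidal. As a $C_2$-spectrum, $\mathrm{THR}(R)=R\otimes_{NR^e}R$, where $N$ is the norm.

If $k$ is a $C_2$-$\mathbb E_\infty$-ring and $R$ is an $\mathbb E_\sigma$-$k$-algebra, base change gives
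$$\mathrm{THR}(R/k):=\mathrm{THR}(R)\otimes_{\mathrm{THR}(k)}k\simeq R\otimes_{N_kR^e}R,\qquad N_k(-)=k\otimes_{Nk^e}N(-).$$

For $X$ with twisted circle action, write $X_h$, $X^h$, $X^t$ for the parametrized orbits, fixed points and Tate construction. There is a cofibre sequence $X^h\to X^t\to\Sigma^\rho X_h$. If $X$ is Real cyclotomic, connective and $2$-complete, then $\mathrm{TCR}(X)$ is the equalizer of $\mathrm{can},\varphi\colon X^h\to X^t$.

Let $W$ be the $2$-localization of the connective $C_2$-$\mathbb E_\infty$-ring $\mathrm{MW}_{\mathbb R}$ of [AKKQ, §5.3]. We quote the following from there.

- $W$ is a Thom spectrum over $\mathrm{BU}_{\mathbb R}$, so it has a $C_2$-$\mathbb E_\infty$-map to $\mathrm{MU}_{\mathbb R}$.
- $W$ is strongly even, and $W\otimes W$ is a sum of modules $\Sigma^{w\rho}W$. The ring $W_*$ is polynomial of finite type over $\mathbb Z_{(2)}$, on generators of positive weight. By the Thom isomorphism, so is each $(W^{\otimes(q+1)})_*$.
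- As a $C_2$-$\mathbb E_\infty$-ring, $W$ has cells in dimensions $w\rho$. Hence it maps to every strongly even $C_2$-$\mathbb E_\infty$-ring.
- With the trivial circle action, $W$ has a Frobenius making $\mathrm{THR}(W)\to W$ a map of Real $2$-cyclotomic $C_2$-$\mathbb E_\infty$-rings.

Fix a Real orientation of $W$. The composite $\mathrm{MU}\to W^e\to\mathrm{MU}$ is a ring endomorphism, hence an equivalence. So $W_*\to\pi_{2*}\mathrm{MU}$ is surjective.

### 2.3 Slice differentials

We have $\pi_*\Phi H\underline{\mathbb Z}=\mathbb F_2[b]$ and $\pi_*\mathbb Z^{tC_2}=\mathbb F_2[b^{\pm1}]$, with $|b|=2$. The multiplicative spectral sequence of $\Phi P_{2\bullet}\mathrm{BP}_{\mathbb R}$ has
$$E_1=\mathbb F_2[b,v_1,v_2,\dots],\qquad b\in E_1^{0,2},\quad v_i\in E_1^{2^i-1,\,2^i-1}.$$
By [HK] and [HHR, Theorem 9.9], $b^{2^{i-1}}$ survives to $E_{2^i-1}$ and
$$d_{2^i-1}(b^{2^{i-1}})=v_i.\tag{1}$$

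### 2.4 Décalage

We use Deligne's décalage in the form given in [An, §4]. It is the functor $\mathrm{Dec}(G)^m=\mathrm{colim}_w(\tau^B_{\ge m}G)^w$, where the Beilinson truncation satisfies
$$\mathrm{gr}^w\tau^B_{\ge m}G=\tau_{\ge m-w}\mathrm{gr}^wG.$$
For $j\geq1$, the spectrum $\mathrm{gr}^m\mathrm{Dec}^jG$ is naturally the Eilenberg–MacLane spectrum of the chain complex
$$\mathcal D_m(G):\qquad E_j^{m-je,\,e}(G)\text{ in degree }e,\text{ with differential }d_j.\tag{2}$$

If $G$ is a finite filtration, then $\mathrm{Dec}^jG$ is a complete and exhaustive filtration of $|G|=\mathrm{colim}\,G$. To see this, consider the condition that $G^w$ becomes arbitrarily connective as $w\to\infty$ and $|G|/G^w$ becomes arbitrarily truncated as $w\to-\infty$. It holds for finite filtrations. It passes from $G$ to $\mathrm{Dec}\,G$ by the formula for $\mathrm{gr}^w\tau^B_{\geq m}G$, since Beilinson truncations of complete filtrations are complete.

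## 3. Relative THR is strongly even

Call a countable family of homogeneous elements *regular* if its Koszul complex has no higher homology.

**Proposition 3.1.** *Let $k$ be a connective strongly even $C_2$-$\mathbb E_\infty$-ring with $k_*$ a domain. Let $R$ be a nonzero strongly even $\mathbb E_\sigma$-$k$-algebra such that $R_*=k_*/(x_1,x_2,\dots)$ for a regular family $(x_i)$. Then $\mathrm{THR}(R/k)$ is strongly even. So is $\mathrm{THR}(R/k)/(\bar y_0,\dots,\bar y_l)$ for any homogeneous sequence $y_0,\dots,y_l$ in $k_*$ that is regular on $R_*$.*

*Proof.* Following the Hochschild–May method of [AKKQ, §3.5], we filter $k$ and $R$ by $P_{2\bullet}$ and form $R\otimes_{N_kR^e}R$ in filtered $C_2$-spectra. This gives a filtration of $\mathrm{THR}(R/k)$ that is constant in weights $\le0$ and $w$-connective in weight $w\ge0$. Its associated graded is
$$Q\otimes_AQ,\qquad K=\mathrm{gr}P_{2\bullet}k,\quad Q=\mathrm{gr}P_{2\bullet}R,\quad A=N_KQ^e.$$
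Define twists of graded $C_2$-spectra by $X(m)^w=\Sigma^{m\rho}X^{w-m}$. We shall prove:

$(*)$ The $K$-module $Q\otimes_AQ$ is built from the modules $\Sigma^{a\rho}Q(m)$ by extensions and filtered colimits.

Given $(*)$, each graded piece is strongly even. The same holds modulo $\bar y_0,\dots,\bar y_l$, because $Q/(\bar y_0,\dots,\bar y_l)$ is strongly even in each weight. The connectivity estimate then proves the proposition.

Call a graded $C_2$-spectrum $X$ *connective*, or *discrete*, if every $\Sigma^{-w\rho}X^w$ is so. This defines a t-structure compatible with tensor products, and $K$ and $Q$ are discrete. In the rest of the proof, $\pi_i$ refers to this t-structure or its underlying analogue.

Suppose $B$ is an $\mathbb E_1$-$K$-algebra whose unit has $1$-connective cofibre. Then $\pi_0B$ is a quotient of $K$. Discrete $B$-modules are just $\pi_0B$-modules in the heart. Therefore:

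$(\dagger)$ Discrete $B$-modules form a full subcategory of discrete $K$-modules.

**One element.** Let $0\ne x\in k_m$. Put $Q_x=K/\bar x$, a discrete quotient ring of $K$, and $A_x=N_K(Q_x^e)$.

The $K^e$-module $Q_x^e$ has a two-step filtration with quotients $K^e$ and $\Sigma K^e(m)$. Its norm therefore has a filtration $K\to A'\to A_x$ with successive cofibres
$$C_{2+}\otimes\Sigma K(m)\qquad\text{and}\qquad\Sigma^\rho K(2m).$$
Both are $1$-connective, so $(\dagger)$ applies to $A_x$.

The first attaching map is adjoint to multiplication by $x$. So it is the composite of the fold map $C_{2+}\otimes K(m)\to K(m)$ with $\bar x$. The octahedral axiom gives a cofibre sequence
$$\Sigma^\sigma K(m)\to A'\to Q_x.$$

The second attaching map $\Sigma^\sigma K(2m)\to A'$ becomes null in $Q_x$. Indeed, for an abelian group $E$, the group $\pi^{C_2}_\sigma H\underline E$ is the kernel of restriction, which is zero. So this attaching map lifts to a map $\Sigma^\sigma K(2m)\to\Sigma^\sigma K(m)$, which is multiplication by $\bar y$ for some $y\in k_m$. We obtain a cofibre sequence
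$$\Sigma^\sigma(K/\bar y)(m)\to A_x\xrightarrow{\ p\ }Q_x,$$
in which $p$ is a map under $K$.

The underlying object $A_x^e=Q_x^e\otimes_{K^e}Q_x^e$ has $\pi_1=(k_*/x)(m)$. The cofibre sequence identifies the same module with $(k_*/y)(m)$. Comparing annihilators gives $(y)=(x)$, so $y$ is a unit multiple of $x$.

The map $p$ is the truncation $A_x\to\pi_0A_x$ followed by a map between quotient rings of $K$. It is therefore an algebra map. Its cofibre is $\Sigma^\rho Q_x(m)$ as a $K$-module, and hence as an $A_x$-module by $(\dagger)$.

Put $H_x=Q_x\otimes_{A_x}Q_x$. Tensoring with $Q_x$ over $A_x$ gives a cofibre sequence
$$Q_x\to H_x\to\Sigma^\rho H_x(m).$$
The fibres of the iterates $H_x\to\Sigma^{a\rho}H_x(am)$ form an increasing filtration of $H_x$ with quotients $\Sigma^{a\rho}Q_x(am)$, $a\ge0$. It is exhaustive because $\Sigma^{a\rho}H_x(am)$ is $a$-connective.

**The whole family.** By regularity, $\bigotimes_iQ_{x_i}^e$ is discrete. It is therefore equivalent to $Q^e$ as an $\mathbb E_1$-$K^e$-algebra. The norm is symmetric monoidal and preserves filtered colimits, so $A\simeq\bigotimes_iA_{x_i}$, with tensor products over $K$. In particular $(\dagger)$ applies to $A$.

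The module $\bigotimes_iQ_{x_i}$ is built from twists of $K$ by colimits. Hence in each weight $w$, after applying $\Sigma^{-w\rho}$, restriction from fixed points to the underlying spectrum is an equivalence. Thus this module is discrete and equals the quotient $Q$ of $K$.

By $(\dagger)$, the left and right $A$-actions on $Q$ agree with the tensor products of the actions on the $Q_{x_i}$. Consequently
$$Q\otimes_AQ\simeq\operatorname*{colim}_{r}\Big(\bigotimes_{i\le r}H_{x_i}\otimes\bigotimes_{i>r}Q_{x_i}\Big).$$
The filtrations of the $H_{x_i}$ now prove $(*)$. ∎

## 4. Proofs of Theorems A and B

Let $R$ be as in Theorem A. Regard it as a $W$-algebra through $\mathrm{MU}_{\mathbb R}$, or, in type (b), through a chosen $C_2$-$\mathbb E_\infty$-map $W\to R$. Consider the cosimplicial Real cyclotomic spectrum
$$X^q=\Big(\mathrm{THR}(R)\otimes_{\mathrm{THR}(W)}W^{\otimes_{\mathrm{THR}(W)}(q+1)}\Big)^\wedge_2\simeq\mathrm{THR}(R/W^{\otimes(q+1)})^\wedge_2 .$$
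Let $Y$ be the diagram
$$\mathrm{can},\varphi\colon(X^\bullet)^h\rightrightarrows(X^\bullet)^t,$$
indexed by $\mathcal I=\Delta\times\{\bullet\rightrightarrows\bullet\}$. The motivic filtration is
$$\mathrm{fil}^w_{\rm mot}\mathrm{TCR}(R)=\lim_{\mathcal I}P_{2w}Y.\tag{3}$$
In type (b), this is the descent formula for the filtration of [AKKQ], by Theorem C and §3.4 of that paper. For $\mathbb E_\sigma$-algebras we take (3) as the definition; compare [AKKQ, §4.4].

**Lemma 4.1.** *Every term of $Y$ is strongly even and admits a homotopy $\mathrm{BP}_{\mathbb R}$-module structure, and $\lim Y\simeq\mathrm{TCR}(R)$. If $R$ is a form of $\mathrm{BP}_{\mathbb R}\langle n\rangle$, then $v_0,\dots,v_n$ is a regular sequence on every term of $Y_*$.*

*Proof.* Let $k=W^{\otimes(q+1)}$. A surjection of connected graded polynomial $\mathbb Z_{(2)}$-algebras of finite type has kernel generated by part of a system of polynomial generators. Apply this to $k_*\to\pi_{2*}\mathrm{MU}$, or to $k_*\to R_*$ in type (b). It follows that $k_*\to R_*$ is the quotient by a regular family.

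By Proposition 3.1, $\mathrm{THR}(R/k)$ is strongly even. Its underlying homotopy groups are finitely generated over $\mathbb Z_{(2)}$. By the slice tower, so are its $RO(C_2)$-graded homotopy groups. Completion therefore tensors them with $\mathbb Z_2$, and $X^q$ is strongly even.

The classifying space $\mathbb{CP}^\infty_{\mathbb R}$ has one cell in each dimension $a\rho$, $a\geq0$. So $(X^q)^h$ is the limit of a tower with fibres $\Sigma^{-a\rho}X^q$, and $(X^q)_h$ has an exhaustive increasing filtration with quotients $\Sigma^{a\rho}X^q$. Both are strongly even, and hence so is $(X^q)^t$. They are $k$-modules, so the orientation of $W$ makes them homotopy $\mathrm{BP}_{\mathbb R}$-modules.

Suppose $R$ is a form. The ideals $I_l$ do not depend on the orientation, so $v_0,\dots,v_n$ is regular on $R_*$. By Proposition 3.1, $(X^q)^e/(v_0,\dots,v_l)$ is even for $l\le n$. The circle acts trivially on $k$, so these quotients commute with its homotopy fixed points and Tate construction, which preserve evenness. A map of even spectra with even cofibre is injective on homotopy. This proves regularity.

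Finally, let $J$ be the fibre of $\mathrm{THR}(W)\to W$. This map has a section as a map of $C_2$-spectra. It is an isomorphism on underlying $\pi_0$, and also on $\pi_0\Phi$, because
$$\pi_0(\Phi W\otimes_{W^e}\Phi W)=\mathbb F_2=\pi_0\Phi W.$$
Thus $J$ is $1$-connective. Before completion, the fibre of the map from $\mathrm{THR}(R)$ to $\mathrm{Tot}_r$ is $\mathrm{THR}(R)\otimes J^{\otimes(r+1)}$, with tensor products over $\mathrm{THR}(W)$ [MNN, Proposition 2.14]. This is $(r+1)$-connective. Since $(-)^h$ preserves limits and $(-)_h$ preserves connectivity, descent holds for $(-)^h$ and $(-)^t$, and hence for $\mathrm{TCR}$. ∎

**Proof of Theorem A.** Put $C_w=R\lim_{\mathcal I}Y_w$. By Lemmas 2.1 and 4.1, the filtration (3) is complete and exhaustive, with graded pieces $\Sigma^{w\rho}\underline{C_w}$.

Its underlying filtration is $\lim\tau_{\ge2\bullet}Y^e$. The map $\mathrm{THH}(W^e)\to W^e$ is evenly free [HRW], [AKKQ, §7.2]. So is its base change $\mathrm{THH}(\mathrm{MU})\to\mathrm{THH}(\mathrm{MU}/W^e)$, which is a cyclotomic map with even target. By descent for the even filtration of modules [HRW, Appendix A], $\lim\tau_{\ge2\bullet}Y^e$ is the $\mathrm{MU}$-based motivic filtration on $\mathrm{TC}(R^e)$. In type (b), use $\mathrm{THH}(R^e)\to\mathrm{THH}(R^e/W^e)$ instead. Thus $C_w\simeq\mathbb Z_2(w)(R^e)$. ∎

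From now on, $R$ is a form of $\mathrm{BP}_{\mathbb R}\langle n\rangle$.

The diagram $Y$ is a module over the corresponding diagram for $W$, which consists of strongly even $C_2$-$\mathbb E_\infty$-rings. Hence (3) is a module over the strongly even filtration of the sphere. Likewise its underlying filtration is a module over $\mathrm{fil}_{\rm ev}\mathbb S$.

Write $C/I_l$ for the result of tensoring with $\mathrm{gr}_{\rm ev}\mathbb S/I_l$, again shifted by $\Sigma^{-2w}$ in weight $w$. This operation is an iterated cofibre, so it commutes with limits. On each term of $Y_*$ it produces the Koszul complex. Lemma 4.1 therefore shows that, for $l\le n+1$, the quotients $Y_*/I_l$ form a diagram on which $v_l$ acts naturally, and
$$(C/I_l)_w\simeq R\lim_{\mathcal I}(Y_*/I_l)_w.$$

We quote the following computation. In type (a) it is [AK, Theorem B] at $p=2$. In type (b) it is the underlying part of [AKKQ, Theorem D].

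**Theorem 4.2.** *There is an isomorphism of bigraded $\mathbb F_2[v_{n+1}]$-modules*
$$\bigoplus_{s,w}H^s\big((C/I_{n+1})_w\big)\cong\mathbb F_2[v_{n+1}]\otimes V_n,\qquad |v_{n+1}|=(0,2^{n+1}-1).$$

**Proof of Theorem B.** Let $U=\mathrm{gr}^*_{\rm mot}\mathrm{TCR}(R)/(\bar v_0,\dots,\bar v_n)$. By [AKKQ, §§4.1, 7.2], the coefficient object $\mathrm{gr}_{\rm sev}\mathbb S/(\bar v_0,\dots,\bar v_n)$ is an algebra, obtained by successively coning off maps $\bar v_i$ of twist $2^i-1$ that lift the $v_i$. Its weight zero part is $H\underline{\mathbb F}_2$. So each $U^w$ is an $H\underline{\mathbb F}_2$-module.

Consider the condition on a graded $C_2$-spectrum $X$ that
$$(\Sigma^{-w\rho}X^w)^{C_2}\to(\Sigma^{-w\rho}X^w)^e$$
be an equivalence for all $w$. It holds for $\mathrm{gr}^*_{\rm mot}\mathrm{TCR}(R)$ by Theorem A. It is preserved by twists and cofibres, so it holds for $U$.

Every class in $H^s((C/I_{n+1})_w)$ therefore lifts uniquely to $\pi^{C_2}_{w\rho-s}U^w$, compatibly with multiplication by $\bar v_{n+1}$. The basis of Theorem 4.2 gives module maps $\bigoplus\Sigma^{w\rho-s}H\underline{\mathbb F}_2\to U^w$. These are underlying equivalences, and both sides satisfy the condition above. So they are equivalences. ∎

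We need two vanishing statements for later use.

**Lemma 4.3.** *For $w<0$ and $0\le l\le n+1$, we have $(C/I_l)_w=0$. For all $w$, $H^s(C_w)=0$ unless $0\le s\le n+2$.*

*Proof.* The $2$-completed $\mathrm{TC}$ of a connective cyclotomic spectrum is $(-1)$-connective [CMM, Lemma 2.5, Remark 2.14]. Applied to $(X^q)^e$, this says that $\varphi-\mathrm{can}$ is bijective on $\pi_{2w}$ for $w<0$. Hence $C_w=0$ for $w<0$. The same holds for the quotients, since the $v_i$ have nonnegative weight.

By Theorem 4.2, $C/I_{n+1}$ has no cohomology above degree $n+2$. For $l=n,\dots,1$, apply induction on $w$ to the cofibre sequences
$$(C/I_l)_{w-2^l+1}\to(C/I_l)_w\to(C/I_{l+1})_w.$$
This gives the same vanishing for $C_w/2$. Since $C_w$ is derived $2$-complete, it holds for $C_w$. A derived limit of abelian groups has no negative cohomology. ∎

## 5. A filtration on geometric fixed points

Let $T$ be either $\Phi$ or $X\mapsto(X^e)^{tC_2}$. Exponents of $b$, $\beta$ and $z$ range over the nonnegative integers in the first case and over all integers in the second. Put
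$$j=2^{n+1}-1,\qquad L=2^{n+2}.$$

**Proposition 5.1.** *The spectrum $T(\mathrm{TCR}(R))$ has a complete and exhaustive filtration $\mathcal F$ with*
$$\pi_d\mathrm{gr}^m\mathcal F\cong\bigoplus V_n^{s,w}z^a,$$
*where the sum is over triples $(s,w,a)$ with*
$$d=w-s+aL,\qquad m=(j+1)w+ajL.$$
*The map from geometric fixed points to the Tate construction is filtered and induces the evident inclusion.*

*Proof.* **Step 1: commuting $T$ with descent.** We claim that
$$T(\mathrm{TCR}(R))\simeq\lim_u\lim_{\mathcal I}T(P_{-2j}Y/P_{2u}Y).\tag{4}$$

For $B\in D(\mathbb Z)$, the spectrum $T(\underline B)$ is the cofibre of the norm map from $B_{hC_2}$ to $B$ or to $B^{hC_2}$, where $C_2$ acts trivially. Both targets preserve limits. The source is naturally
$$B\oplus\bigoplus_{i\ge0}\Sigma^{2i+1}B/2,$$
and this sum is a product when $B$ is bounded below. So $B\mapsto T(\underline B)$ preserves a limit whenever the terms and the limit are bounded below.

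By Lemma 4.3 this applies to $C_w=R\lim Y_w$. Since $T\Sigma^{w\rho}\simeq\Sigma^wT$, induction on $u$ gives
$$T(\mathrm{fil}^{-j}_{\rm mot}/\mathrm{fil}^u_{\rm mot})\simeq\lim_{\mathcal I}T(P_{-2j}Y/P_{2u}Y).$$
By Theorem A and Lemma 4.3, $\mathrm{fil}^{-j}_{\rm mot}=\mathrm{TCR}(R)$, and $\mathrm{fil}^u_{\rm mot}$ is $(u-n-2)$-connective for $u\ge0$. Its homotopy orbits, fixed points and homotopy fixed points therefore all have inverse limit zero. So $\lim_uT(\mathrm{fil}^u_{\rm mot})=0$, proving (4).

**Step 2: the first $j$ pages before descent.** Consider the spectral sequence of $T(P_{2\bullet}Y)$, as a diagram indexed by $\mathcal I$. We use only its first $j$ pages, so its convergence plays no role. Since $Y_w$ has no $2$-torsion,
$$E_1^{w,w+2l}=(Y_w/2)\,b^l,$$
and all other groups vanish. This identification is natural on $\mathcal I$.

Each $y\in Y_w$ is an infinite cycle, because it lifts to a map $S^{w\rho}\to P_{2w}Y$. At each object of $\mathcal I$, the action of $\mathrm{BP}_{\mathbb R}$ pairs this spectral sequence with that of §2.3. So (1) and the Leibniz rule apply.

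Suppose inductively that
$$E_{2^{i-1}}=\bigoplus_l(Y_*/I_i)\,b^{l2^{i-1}},$$
as is the case for $i=1$. Then $d_r=0$ for $2^{i-1}\le r<2^i-1$, and
$$d_{2^i-1}\big(y\,b^{l2^{i-1}}\big)=l\,v_i\,y\,b^{(l-1)2^{i-1}}.$$
In the Tate case this holds for negative $l$ too, since $b^{2^{i-1}}$ acts invertibly. For $i\le n$, multiplication by $v_i$ is injective on $Y_*/I_i$, so the induction continues. With $\beta=b^{2^n}$, we obtain
$$E_j=\bigoplus_l(Y_*/I_{n+1})\,\beta^l,\qquad d_j(y\beta^l)=l\,v_{n+1}\,y\,\beta^{l-1}.\tag{5}$$
This description is natural on $\mathcal I$, since it is a description as a subquotient of $E_1$. The maps in $Y$ need not be $\mathrm{BP}_{\mathbb R}$-linear.

Write $E_r=Z_r/B_r$ with $B_r\subseteq Z_r\subseteq E_1$. The induction also shows that, for $r\le j$ and in each bidegree, $Z_r$ and $B_r$ have the form $(JY_*)_w/2Y_w$, where $J$ is one of $I_1,\dots,I_{n+1}$ or the unit ideal. The ideal does not depend on the object of $\mathcal I$. By Lemma 4.3,
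$$R\lim Z_r^{w,e}=R\lim B_r^{w,e}=0\qquad(w<0,\ r\le j).\tag{6}$$

**Step 3: the filtration.** Let $G^w=T(P_{2\max(w,-j)}Y)$. For $u>0$, let $G_u$ be the finite filtration with $G_u^w=G^w/G^u$ for $w\le u$, and $G_u^w=0$ otherwise. Define
$$\mathcal F^m=\lim_{\mathcal I}\lim_u(\mathrm{Dec}^jG_u)^m.$$
By §2.4 and (4), this is a complete filtered spectrum mapping to $T(\mathrm{TCR}(R))$.

The graded pieces of $G_u$ have weight at least $-j$. So (2) shows that $|G_u|/(\mathrm{Dec}^jG_u)^m$ has homotopy only in degrees less than $1+m/j$. This bound is independent of $u$ and of the object of $\mathcal I$, and it is preserved by limits. Letting $m\to-\infty$ shows that $\mathcal F$ is exhaustive.

**Step 4: the graded pieces.** The map $E_j^{w,e}(G)\to E_j^{w,e}(G_u)$ is an isomorphism for $u\ge w+j$. Thus the tower of complexes $\mathcal D_m(G_u)$ is eventually constant in each degree, with value $\mathcal D_m(G)$. Hence
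$$\mathrm{gr}^m\mathcal F\simeq R\lim_{\mathcal I}\mathcal D_m(G).$$

The group $E_j^{w,e}(G)$ is zero for $w<-j$. It equals $Z_j^{w,e}/B^{w,e}_{w+j+1}$ for $-j\le w<0$, and it is given by (5) for $w\ge0$. The terms of weight $w\ge0$ form a subcomplex of $\mathcal D_m(G)$. The quotient has at most one nonzero term, whose derived limit vanishes by (6).

By (5), this subcomplex is a product of two-term complexes
$$(Y_*/I_{n+1})_{w-j}\,\beta^{2a+1}\xrightarrow{\ v_{n+1}\ }(Y_*/I_{n+1})_w\,\beta^{2a},$$
with target in degree $w+aL$. The product is over pairs $(w,a)$ with $w\ge0$ and $m=w+j(w+aL)$. The source is omitted when $w<j$, but in that case its derived limit is zero anyway.

By Theorem 4.2, $v_{n+1}$ is injective on $H^*(C/I_{n+1})$ with cokernel $V_n$. The derived limit of the two-term complex therefore has homotopy $V_n^{s,w}$ in degree $w+aL-s$. For fixed $m$, only finitely many factors are nonzero. Set $z=\beta^2$. The whole construction is natural for $\Phi\to(-)^{tC_2}$, which sends $b$ to $b$. ∎

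## 6. Proof of Theorem C

Since $V_n$ is finite, for each $d$ only finitely many groups $\pi_d\mathrm{gr}^m\mathcal F$ are nonzero. As $\mathcal F$ is complete and exhaustive, its spectral sequence converges strongly, with a finite filtration in each degree. We show that it has no differentials.

The degrees $w-s$ of the basis of $V_n$ lie between $-1$ and
$$\sum_{i=1}^{n+1}(2^i-1)=L-n-3.$$
The top degree is attained only by $\lambda_1\cdots\lambda_{n+1}$. So the degrees of classes in $V_nz^a$ and $V_nz^{a'}$ differ by at least $n+2\geq2$ when $a\ne a'$. A differential must therefore preserve $a$. It raises $m$, so it goes from a bidegree $(s,w)$ to a bidegree $(s',w')$ with
$$w'>w,\qquad w'-s'=w-s-1.\tag{7}$$

Let $\alpha(w)$ be the number of ones in the binary expansion of $w$. For a basis element put $\varepsilon=s-\alpha(w)$. Its values are as follows.

| class | weight $w$ | $\alpha(w)$ | $\varepsilon$ |
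|---|---|---|---|
| $\lambda_S$ | $\sum_{r\in S}2^r$ | $\#S$ | 0 |
| $\partial\lambda_S$ | $\sum_{r\in S}2^r$ | $\#S$ | 1 |
| $\Xi_i\lambda_S$, $\ i-1\notin S$ | $2^{i-1}+\sum_{r\in S}2^r$ | $\#S+1$ | 0 |
| $\Xi_i\lambda_S$, $\ i-1\in S$ | $2^{i-1}+\sum_{r\in S}2^r$ | $\#S$ | 1 |

In the last row there is exactly one carry, because $i\notin S$, and we have $i\geq2$. Thus $\varepsilon\in\{0,1\}$, and $\varepsilon=1$ occurs only in even weights.

Legendre's formula $\nu_2(w!)=w-\alpha(w)$ gives
$$w-s=\nu_2(w!)-\varepsilon.\tag{8}$$
Hence (7) implies
$$0\le\nu_2(w'!/w!)=\varepsilon'-\varepsilon-1\le0.$$
This forces $\varepsilon'=1$. It also forces $w'!/w!$ to be odd, so $w'$ is odd. This is a contradiction, and the spectral sequence collapses.

We obtain the associated graded groups in part 1, and the series follows by counting the basis. In a given degree, $a$ is unique. By (8), at most two weights contribute with $\varepsilon=0$, and at most one even weight contributes with $\varepsilon=1$. So the filtration has at most three nonzero quotients, each an $\mathbb F_2$-vector space, and the group is killed by $8$. This proves part 1.

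The map $\Phi\mathrm{TCR}(R)\to\mathrm{TC}(R^e)^{tC_2}$ induces the inclusion $V_n[z]\subset V_n[z^{\pm1}]$. Classes with $a\ge0$ have degree at least $-1$. Classes with $a<0$ have degree at most $-n-3$, and exactly one basis element has that degree. So the map is the $(-1)$-connective cover. Its cofibre is $(-n-3)$-truncated, with $\pi_{-n-3}=\mathbb Z/2$.

By the Tate square, $\mathrm{TCR}(R)^{C_2}\to\mathrm{TC}(R^e)^{hC_2}$ has the same cofibre. Its source is $(-1)$-connective, by the cofibre sequence
$$\mathrm{TC}(R^e)_{hC_2}\to\mathrm{TCR}(R)^{C_2}\to\Phi\mathrm{TCR}(R).$$
Part 2 follows from the long exact sequence. ∎

## 7. Proof of Theorem D

Call a spectrum *$\pi$-finite* if the direct sum of its homotopy groups is finite.

**Lemma 7.1.** *A $2$-local $C_2$-spectrum $X$ lies in $\mathrm{Thick}(\underline{\mathbb F}_2)$ if and only if $X^e$ and $X^{C_2}$ are $\pi$-finite.*

*Proof.* The finiteness condition is thick and holds for the generators.

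For the converse, Postnikov towers and composition series reduce us to simple finite $2$-primary Mackey functors. There are two: $B$, with value $\mathbb F_2$ at $C_2/C_2$ and $0$ at $C_2/e$, and $B'$, with the values reversed. Indeed, suppose a simple Mackey functor has nonzero value at $C_2/e$. Its restriction is then injective. A Weyl-invariant element of order two at $C_2/e$ therefore has zero transfer, and generates a copy of $B'$.

The spectrum $\Sigma^\sigma H\underline{\mathbb F}_2$ has $\underline\pi_0=B$, $\underline\pi_1=\underline{\mathbb F}_2$, and no other homotopy. So $HB\in\mathrm{Thick}(\underline{\mathbb F}_2)$. The exact sequence $0\to B'\to\underline{\mathbb F}_2\to B\to0$ gives the same for $HB'$. ∎

The next lemma is the known nonequivariant statement [HW, AK]. We recall its derivation, following [HRW, §6].

**Lemma 7.2.** *For a finite spectrum $F$, the spectrum $F\otimes\mathrm{TC}(R^e)$ is $\pi$-finite if and only if $K(n+1)_*F=0$.*

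*Proof.* For "if", the thick subcategory theorem [HS] reduces us to a generalized Moore spectrum $F=\mathbb S/(2^{a_0},v_1^{a_1},\dots,v_{n+1}^{a_{n+1}})$. This is the colimit of a finite $\mathrm{fil}_{\rm ev}\mathbb S$-module whose associated graded is a finite extension of twists of $\mathrm{gr}_{\rm ev}\mathbb S/I_{n+2}$. Tensoring with the motivic filtration gives a complete and exhaustive filtration of $F\otimes\mathrm{TC}(R^e)$. Its associated graded has finite total homotopy by Theorem 4.2.

For "only if", we use $T(n+1)\otimes K(R^e)\ne0$ [AK, Theorem A]. This also applies in type (b), where $R^e$ is an $\mathbb E_1$-$\mathrm{MU}$-algebra by [CM]. For $n\ge1$, the trace to $\mathrm{TC}(R^e)$ is a $T(n+1)$-equivalence, by the Dundas–Goodwillie–McCarthy theorem [DGM] and Mitchell's vanishing theorem [Mi]. For $n=0$, we have $T(1)\otimes\mathrm{TC}(\mathbb Z)\ne0$ by [Ro]. So if $K(n+1)_*F\ne0$, then $T(n+1)\otimes F\otimes\mathrm{TC}(R^e)\neq0$, which rules out $\pi$-finiteness. ∎

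**Proof of Theorem D.** Necessity follows from Lemmas 7.1 and 7.2.

Suppose $K(n+1)_*F^e=0$, and put $X=F\otimes\mathrm{TCR}(R)$. Then $X^e$ is $\pi$-finite by Lemma 7.2. In the cofibre sequence
$$(X^e)_{hC_2}\to X^{C_2}\to\Phi F\otimes\Phi\mathrm{TCR}(R),$$
both outer terms are bounded below and have finite homotopy groups in each degree. For the right-hand term this is Theorem C(1). Hence the same holds for $X^{C_2}$.

For a general finite $C_2$-spectrum $F'$, consider the cofibre of
$$(F'\otimes\mathrm{TCR}(R))^{C_2}\to(F'\otimes\mathrm{TCR}(R))^{hC_2}.$$
It is an exact functor of $F'$. It vanishes for $F'=C_{2+}$, and it is bounded above for $F'=S^0$ by Theorem C(2). It is therefore bounded above for every finite $F'$, in particular for $F$.

Since $X^e$ is bounded above, so is $(X^e)^{hC_2}$, and hence so is $X^{C_2}$. Thus $X^{C_2}$ is $\pi$-finite, and Lemma 7.1 completes the proof. ∎
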